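\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\G}{\mathbf G}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfS}{\mathbf S}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfP}{\mathbf P}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Equivariant distributions by counting equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

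\begin{abstract}
Gourevitch, Sahi and Sayag showed that, for a connected solvable group acting on a smooth real quasi-projective variety, an equivariant tempered measure on one orbit gives a non-zero equivariant tempered distribution on the whole variety. We give a short proof that uses neither the theory of holonomic $D$-modules nor resolution of singularities. The functional equation that regularizes the measure comes from a single linear system with more unknowns than equations. The proof also covers their theorem on double cosets over Archimedean fields. Over $p$-adic fields we show that no analytic continuation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Intertwining operators, Whittaker functionals and invariant functionals on principal series are all given by equivariant distributions. Usually one can write down an equivariant measure on some orbit, but its integral diverges at the boundary of the orbit. Gourevitch, Sahi and Sayag \cite{GSS} proved that for solvable groups this divergence never prevents the existence of an equivariant distribution. Their proof rests on the theory of holonomic $D$-modules. Our purpose is to show that a direct count suffices.

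The mechanism is visible for $\R^\times$ acting on $\R$, with the invariant measure $\mu=dx/|x|$ on the open orbit. Put $p=x^2$. For $\re\lam$ large, $p^\lam\mu$ is a distribution on $\R$, and
$$2\lam(2\lam+1)\,p^\lam\mu=\partial^2(p^{\lam+1}\mu).$$
This equation continues $p^\lam\mu$ meromorphically. The leading coefficient at $\lam=0$ is the invariant distribution $\delta_0$.

In general the Lie--Kolchin theorem supplies $p$, and the difficulty is to find the equation. We work in $n$ coordinates and look for a recurrence in $\lam$ of length $k$, whose coefficients are differential operators of degree $k$. It has about $k^{2n+1}$ unknown coefficients. We ask that it be satisfied by $p^\lam\mu$ \emph{and by its images under all monomial operators of degree at most $k$}. It turns out to be enough to impose this on a basis of these images, which costs only $O(k^{2n})$ linear equations. So there is a non-zero solution, and taking commutators turns its lowest coefficient into a scalar. This gives the required equation, and with it the main theorem of \cite{GSS}.

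\begin{introtheorem}[{\cite[Theorem A]{GSS}}]\label{thm:A}
Let $\X$ be a smooth quasi-projective $\R$-variety with an action of a Zariski connected solvable linear algebraic $\R$-group $\bfS$. Put $X=\X(\R)$ and $S=\bfS(\R)$, and fix a continuous character $\chi$ of $S$. If an $S$-orbit in $X$ carries a non-zero $(S,\chi)$-equivariant tempered measure, then $X$ carries a non-zero $(S,\chi)$-equivariant tempered distribution.
\end{introtheorem}

We also recover the two generalizations announced in the introduction of \cite{GSS}. Let $F$ be a local field of characteristic zero. Following \cite{KK}, call a connected linear algebraic $F$-group \emph{quasi-elementary} if it has no proper parabolic $F$-subgroup. Connected solvable groups and connected subgroups of minimal parabolic subgroups are examples.

\begin{introtheorem}\label{thm:B}
Let $\bfS$ be a quasi-elementary $F$-group. Consider either of the following actions:
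\begin{enumerate}[(i)]
\item $\bfQ=\bfS$ acts on a smooth quasi-projective $F$-variety $\X$;
\item $\bfQ=\bfS\times\bfH$ acts on $\X=\G$ by left and right translations, where $\bfS$ and $\bfH$ are $F$-subgroups of a connected linear algebraic $F$-group $\G$.
\end{enumerate}
Let $V$ be a finite-dimensional smooth representation of $Q=\bfQ(F)$. If a $Q$-orbit in $X=\X(F)$ carries a non-zero equivariant tempered $V^*$-valued measure, then $X$ carries a non-zero equivariant tempered $V^*$-valued distribution.
\end{introtheorem}

Case (ii) contains \cite[Theorem B]{GSS}. For $p$-adic $F$, that theorem assumes that the unipotent radical acts trivially on $V$; we do not need this. We do not discuss the further refinements in \cite[\S4]{GSS}, which concern generalized equivariant extensions, dimension bounds and infinite-dimensional coefficients.

\subsection{Related results}
The only earlier proof of Theorem \ref{thm:A} known to us is that of \cite{GSS}. From it we keep the plan of multiplying by $p^\lam$ and taking a leading coefficient, and the use of the theorems of Sumihiro, Lie--Kolchin and Chevalley to find $p$. To continue the family, \cite{GSS} uses the holonomicity of equivariant distributions and its preservation under closed embeddings, open direct images and tensor products. It then applies Bernstein's continuation theorem \cite{Ber}, whose proof rests on the finite length of holonomic modules. All of this is replaced here by \S\ref{sec:FE}. That section quotes only the fact that polynomials of degree at most $k$ on a $d$-dimensional affine variety form a space of dimension $O(k^d)$. We also work directly on the compact projective space, so there is no passage to Schwartz functions on a cone.

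The statement of Proposition \ref{prop:FE} follows from Bernstein's theory, and its proof has familiar ancestors. The filtration $D_k$ and the use of growth estimates are due to Bernstein \cite{Ber}. Finding recurrences by comparing unknowns with equations is the method of Lipshitz \cite{Lip} and Zeilberger \cite{Zei}. The descent by commutators comes from Joseph's proof of Bernstein's inequality \cite[\S9.4]{Cou}. What we add is the system \eqref{eq:system}, which leads straight to the functional equation without multiplicities or chains of submodules.

The other standard route to meromorphic continuation is resolution of singularities \cite{Ati}. It is used for a related extension problem on flag varieties in \cite{Xia}.

In the $p$-adic case, \cite{GSS} uses \cite[Theorem 1.5]{HS}, which depends on the continuation of Igusa zeta integrals. We observe that it is enough to choose the orbit to be of minimal dimension. Its measure then extends by a variant of the automatic extension theorem of Hong and Sun \cite[Theorem 1.4]{HS}. We prove this variant by their method of homological localization.

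\subsection{Structure of the paper}
In \S\ref{sec:Prel} we construct $p$ and define $p^\lam\mu$ for $\re\lam$ large. In \S\ref{sec:FE} we prove the functional equation, and in \S\ref{sec:main} we deduce Theorem \ref{thm:A}. For that theorem the reader may take $V=\C$ and $r=1$ throughout. Theorem \ref{thm:B} is proved in \S\ref{sec:gen}.

\section{Preliminaries}\label{sec:Prel}

If $\X$ is a variety, $X$ denotes its set of points over the ground field, which is $\R$ until \S\ref{sec:gen}. We write $\bfP^n$ for projective space and $\bP$ for the compact manifold $\bfP^n(\R)$.

\subsection{Group actions}

\begin{thm}[Sumihiro {\cite[I, Theorem 1; II, Theorem 2.5]{Sum}}]\label{thm:Sum}
Let a connected linear algebraic $\R$-group act on a smooth quasi-projective $\R$-variety $\X$. Then there are a linear action of the group on some $\R^{n+1}$ and an equivariant locally closed embedding $\X\subset\bfP^n$ defined over $\R$.
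\end{thm}

Let a linear algebraic $\R$-group $\bfQ$ act linearly on $\R^{n+1}$. Let $\Y\subset\bfP^n$ be the $\bfQ$-orbit of a real point, and let $\bfZ$ be its Zariski closure.

\begin{defn}
A \emph{defining form} for $\Y$ is a homogeneous polynomial $p\ge0$ on $\R^{n+1}$ such that $Y=Z\cap\{p>0\}$ and
$$p(gv)=\psi(g)p(v)\qquad(g\in Q,\ [v]\in Z)$$
for some constants $\psi(g)>0$.
\end{defn}

\begin{lemma}\label{lem:form}
If $\bfQ$ is connected and solvable, then $\Y$ has a defining form.
\end{lemma}

\begin{proof}
Take the complex forms of degree $m$ that vanish on the closed set $\bfZ\setminus\Y$, and restrict them to the cone over $\bfZ$. For large $m$ we get a non-zero finite-dimensional representation $I$ of $\bfQ$. By the Lie--Kolchin theorem some form $q$ restricts to an eigenvector in $I$. It is non-zero at some point of $\Y$, hence at all of them. Take $p=|q|^2$.
\end{proof}

\subsection{Tempered distributions}\label{subsec:Sch}
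Let $(\sigma,V)$ be a finite-dimensional smooth representation of $Q$. Test functions take values in $V$, and $(g\phi)(x)=\sigma(g)\phi(g^{-1}x)$. A $V^*$-valued distribution is a functional on test functions, and it is \emph{equivariant} if it is invariant under this action.

For a smooth locally closed $\X\subset\bfP^n$, let $\partial X$ be the set of real points of $\overline\X\setminus\X$. Let $E_X\subset C^\infty(\bP,V)$ consist of the functions that vanish on $\partial X$ with all derivatives. Restriction to $X$ is a continuous surjection from the Fr\'echet space $E_X$ onto the Schwartz space $\Sc(X,V)$; see \cite[Theorem 4.6.1 and \S5.4]{AG}. Thus a tempered distribution on $X$ is a continuous functional on $E_X$ that kills the functions vanishing on $X$.

Each $Q$-orbit in $Y$ is a union of connected components of $Y$, so a tempered measure on it extends by zero to a tempered measure on $Y$. Let $\mu$ be a tempered measure on $Y$. There are $C$ and $N$ such that
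$$|\mu(\phi)|\le C\|\phi\|_{C^N(\bP)}$$
for all smooth $\phi$ that vanish near $\partial Y$. We extend $\mu$ by continuity to the $C^N$-closure of this space of functions. If $\mu$ is equivariant, then so is the extension.

Fix a smooth function $\theta$ on $\R$ that equals $0$ for $t\le1$ and $1$ for $t\ge2$. For $\re\lam>N$ we have $\theta(t/\eps)t^\lam\to t^\lam$ in $C^N$ on $t\ge0$ as $\eps\to0$, because the $j$-th derivative of the difference is $O(\eps^{\re\lam-j})$. Hence, if $\rho\ge0$ is a smooth function on $\bP$ vanishing on $\partial Y$, then
\begin{equation}\label{eq:power}
\mu(\rho^\lam\phi)=\lim_{\eps\to0}\int_Y\theta(\rho/\eps)\rho^\lam\phi\,d\mu\qquad(\re\lam>N)
\end{equation}
for every $\phi\in C^\infty(\bP,V)$. The convergence is locally uniform in $\lam$, so this is a holomorphic family of distributions on $\bP$. The formula shows that $\mu(\rho^\lam\phi)$ depends only on $\rho|_Y$ and $\phi|_Y$.

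\section{The functional equation}\label{sec:FE}

In this section $p\ge0$ is a polynomial on $\R^n$, $\Omega=\{p>0\}$, and $\mu$ is a column of $r$ distributions on $\Omega$. We assume given an algebraic set $\bfZ\subset\C^n$ of dimension at most $d$, and polynomial vector fields $\xi_1,\dots,\xi_s$, such that:
\begin{enumerate}[(a)]
\item $f\mu=0$ for every polynomial $f$ that vanishes on $\bfZ$;
\item $\xi_i\mu=c_i\mu$, where the $c_i$ are $r\times r$ matrices of polynomials;
\item the $\xi_i$ span a space of dimension at least $d$ at each point of $\bfZ\cap\Omega$.
\end{enumerate}

\begin{prop}\label{prop:FE}
There are a non-zero $b\in\C[\lam]$ and a differential operator $L_\lam$ with coefficients in $\C[x,\lam]$ such that
$$b(\lam)\,p^\lam\mu=L_\lam(p^{\lam+1}\mu)\quad\text{on $\Omega$, for all }\lam\in\C.$$
\end{prop}

Put $K=\C(\lam)$. Let $D$ be the algebra of differential operators in $x$ with coefficients in $K[x]$. Let $D_k$ be the $K$-span of the monomials $\partial^\beta x^\alpha$ with $|\alpha|+|\beta|\le k$, so that $\dim_KD_k=\binom{2n+k}{2n}$ and $D_kD_l\subset D_{k+l}$. Taking the commutator with $x_i$ or $\partial_i$ maps $D_k$ into $D_{k-1}$, and an operator that commutes with all $x_i$ and $\partial_i$ lies in $K$.

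The algebra $D$ acts on families of columns of distributions on $\Omega$ indexed by $\lam$, where we disregard finitely many values of $\lam$. Let $u$ be the family $\lam\mapsto p^\lam\mu$.

\begin{lemma}\label{lem:growth}
$\dim_KD_ku=O(k^n)$.
\end{lemma}

\begin{proof}
Let $q$ be the product of $p$ with a $d\times d$ minor of the matrix of coefficients of the $\xi_i$. By (a) and (c), the finitely many open sets $\{q\ne0\}$ cover the support of $\mu$. So it is enough to bound the dimension after restriction to one of them. Number the coordinates so that the minor involves $\partial_1,\dots,\partial_d$.

Put $R=K[x,1/q]$, and measure degrees in $R$ with respect to the generators $x_1,\dots,x_n,1/q$. By (b) we have $\xi_iu=(c_i+\lam\,\xi_i(p)/p)u$. Cramer's rule therefore gives
$$\partial_iu=\sum_{j>d}a_{ij}\partial_ju+h_iu\qquad(i\le d),$$
with $a_{ij}\in R$ and with matrices $h_i$ over $R$. Hence, for any $r\times r$ matrix $f$ over $R$,
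$$\partial_i(fu)=\sum_{j>d}\partial_j(a_{ij}fu)+\Big(\partial_if+fh_i-\sum_{j>d}\partial_j(a_{ij}f)\Big)u\qquad(i\le d).$$
The matrices on the right have degree at most $\deg f+C$, for a fixed $C\ge1$. By induction on $|\beta|$, each $\partial^\beta x^\alpha u$ with $|\alpha|+|\beta|\le k$ is a sum of terms
$$\partial_{d+1}^{\gamma_{d+1}}\cdots\partial_n^{\gamma_n}(fu),\qquad|\gamma|\le k,\quad\deg f\le Ck.$$
There are $O(k^{n-d})$ choices of $\gamma$. By (a), $fu$ depends only on the restriction of $f$ to the affine variety $\bfZ\cap\{q\ne0\}$. This variety has dimension at most $d$, so the restrictions span a space of dimension $O(k^d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:FE}]
Choose monomials $B_1,\dots,B_m\in D_k$ such that $B_1u,\dots,B_mu$ is a $K$-basis of $D_ku$. Consider the following system in the unknown operators $A_0,\dots,A_k\in D_k$:
\begin{equation}\label{eq:system}
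\sum_{j=0}^kA_jB_i\,p^ju=0\qquad(i=1,\dots,m).
\end{equation}
Each left-hand side lies in $D_{(2+\deg p)k}\,u$. By Lemma \ref{lem:growth}, this is a homogeneous linear system over $K$ with $O(k^n)\cdot O(k^n)$ equations. It has $(k+1)\binom{2n+k}{2n}\ge k^{2n+1}/(2n)!$ unknowns. So for large $k$ it has a non-zero solution.

Let $j_0$ be the least index with $A_{j_0}\ne0$, and substitute $\lam-j_0$ for $\lam$ in \eqref{eq:system}. This preserves $D_k$, fixes each $B_i$, and turns $p^ju$ into $p^{j-j_0}u$. We get a non-zero $A\in D_k$ with $AB_iu\in Dpu$ for all $i$. Since $A$ is $K$-linear, $AD_ku\subset Dpu$.

Now take the least $l\ge0$ for which some non-zero $A\in D_l$ satisfies $AD_lu\subset Dpu$. If $y$ is one of the $x_i$ or $\partial_i$, then $[A,y]\in D_{l-1}$ and
$$[A,y]D_{l-1}u\subset AD_lu+yAD_lu\subset Dpu.$$
By minimality $[A,y]=0$ for all these $y$. Thus $A$ is a non-zero element of $K$, and $u\in Dpu$. Clearing denominators gives the required identity for all but finitely many $\lam$, and hence for all $\lam$ by continuity.
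\end{proof}

\section{Main results}\label{sec:main}

\begin{lemma}\label{lem:key}
Let a linear algebraic $\R$-group $\bfQ$ act linearly on $\R^{n+1}$, and let $\X\subset\bfP^n$ be a smooth locally closed invariant subvariety. Let $\Y\subset\X$ be the orbit of a real point, and suppose that $\Y$ has a defining form $p$. If $Y$ carries a non-zero equivariant tempered $V^*$-valued measure $\mu$, then $X$ carries a non-zero equivariant tempered $V^*$-valued distribution.
\end{lemma}

\begin{proof}
Put $e=\deg p$ and $\rho([v])=p(v)/|v|^e$. For $\re\lam>N$ define $\mu_\lam(\phi)=\mu(\rho^\lam\phi)$ by \eqref{eq:power}.

\emph{Step 1: continuation.} We show that $\mu_\lam$ continues to a meromorphic family of distributions on $\bP$. By a partition of unity we may work in a standard chart $\R^n\subset\bP$, where we write $p$ for the dehomogenized polynomial. There $\rho^\lam=p^\lam(1+|x|^2)^{-e\lam/2}$. The second factor is smooth in $x$ and entire in $\lam$, so it is enough to continue $\phi\mapsto\mu(p^\lam\phi)$.

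Apply \S\ref{sec:FE} with $r=\dim V$, $d=\dim\Y$, and the part of $\bfZ=\overline\Y$ lying in the chart. Then $\bfZ\cap\Omega=Y\cap\R^n$. Condition (a) holds because $\mu$ is a measure on this set. A basis of the Lie algebra of $\bfQ$ acts in the chart by polynomial vector fields $\xi_i$. They span the tangent spaces of $Y$, which is (c), and differentiating the equivariance of $\mu$ gives (b). By Proposition \ref{prop:FE},
\begin{equation}\label{eq:FE}
b(\lam)\,\mu(p^\lam\phi)=\mu(p^{\lam+1}L_\lam^t\phi)
\end{equation}
for $\phi\in C_c^\infty(\Omega,V)$, where $L^t_\lam$ is the transpose of $L_\lam$.

For an arbitrary $\phi\in C_c^\infty(\R^n,V)$, apply \eqref{eq:FE} to $\theta(p/\eps)\phi$. On each side, inserting the cutoff changes the argument of $\mu$ only where $p\le2\eps$, and by $O(\eps^{\re\lam-N-\operatorname{ord}L})$ in the $C^N$-norm. So \eqref{eq:FE} holds for $\phi$ when $\re\lam$ is large, and hence for $\re\lam>N$ by analyticity. The right-hand side is holomorphic for $\re\lam>N-1$. Dividing by $b(\lam)$ and iterating continues the family to $\C$, with the positions and orders of the poles bounded independently of $\phi$.

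\emph{Step 2: the leading coefficient.} Expand $\mu_\lam=\sum_{i\ge i_0}\eta_i\lam^i$ at $0$, with distributions $\eta_i$ on $\bP$. By \eqref{eq:power} and analytic continuation, each $\eta_i$ kills the functions that vanish on $X$. So $\eta_i|_{E_X}$ is a tempered distribution on $X$.

These restrictions are not all zero. Indeed, choose $\phi$ supported in $\{\rho>0\}\setminus\partial X$ with $\mu(\phi)\ne0$. Then $\phi\in E_X$, and $\mu_\lam(\phi)$ is entire with value $\mu(\phi)$ at $0$. Let $l$ be the least index with $\eta_l|_{E_X}\ne0$.

Let $g\in Q$. On $Y$ we have $\rho\circ g=a_g\rho$, where $a_g([v])=\psi(g)(|v|/|gv|)^e$ is smooth and positive on all of $\bP$. The equivariance of $\mu$ and \eqref{eq:power} give
$$\mu_\lam(g\phi)=\mu\big((\rho\circ g)^\lam\phi\big)=\mu_\lam(a_g^\lam\phi)$$
for $\re\lam>N$. The two outer terms therefore agree as meromorphic functions. Now take $\phi\in E_X$. Then $g\phi$ lies in $E_X$, and so do all the coefficients of $a_g^\lam\phi=\phi+\lam(\log a_g)\phi+\cdots$. Comparing coefficients of $\lam^l$ gives $\eta_l(g\phi)=\eta_l(\phi)$. Thus $\eta_l|_{E_X}$ is the required distribution.
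\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Embed $\X$ in $\bfP^n$ by Theorem \ref{thm:Sum}. The $\bfS$-orbit $\Y$ that contains the given $S$-orbit has a defining form by Lemma \ref{lem:form}. Extend the measure by zero to $Y$, and apply Lemma \ref{lem:key} with $V$ one-dimensional.
\end{proof}

\section{Other groups and other fields}\label{sec:gen}

We now prove Theorem \ref{thm:B}. Let $\bfS=\mathbf L\ltimes\mathbf U$ be a Levi decomposition, and let $\mathbf A$ be a maximal split torus of $\mathbf L$. The group $\bfS$ is quasi-elementary exactly when $\mathbf A$ is central in $\mathbf L$ \cite[Corollaire 4.17]{BT}. In that case $\mathbf L/\mathbf A$ is anisotropic, so $L/A$ is compact \cite[Theorem 3.1]{PR}. The criterion applies to a connected subgroup of a minimal parabolic $\bfP_0$, since $\mathbf L$ then embeds in the reductive quotient of $\bfP_0$, where all split tori are central.

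\subsection{Archimedean fields}
By restriction of scalars we may assume $F=\R$. In view of Lemma \ref{lem:key}, we only need to find defining forms.

\begin{proof}[Proof of Theorem \ref{thm:B}(i) for $F=\R$]
Embed $\X$ by Theorem \ref{thm:Sum}, and define $I$ as in Lemma \ref{lem:form}, using real forms. Let $J$ be a non-zero weight space of $\mathbf A$ in $I^{\mathbf U}$. It is $\bfS$-stable, so its common zero set in $\bfZ$ is $\bfZ\setminus\Y$. The group $AU$ acts on $J$ by scalars and $S/AU$ is compact. Hence $S$ preserves some inner product on $J$ up to positive factors. The sum of the squares of forms representing an orthonormal basis is a defining form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii) for $F=\R$]
Let $\Y=\bfS g\bfH$ with $g\in G$. By Chevalley's theorem \cite[Theorem 5.1]{Bor}, $\bfH$ is the stabilizer of a real line $[v]$ in a representation of $\G$. Let $p_1$ be the defining form just constructed, for the orbit $\bfS[gv]$, and put $f(x)=p_1(xv)$. This is a sum of squares of real regular functions on $\G$. The preimage of $\bfS[gv]$ under $x\mapsto[xv]$ is $\Y$. So, on the real points of the closure of $\Y$ in $\G$, the function $f$ is positive exactly on $Y$ and transforms under $S\times H$ by positive constants.

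Embed $\G$ in a special linear group, and hence as a closed subvariety of a space of matrices $\mathbb A^n\subset\bfP^n$ on which $\bfQ$ acts linearly. Extend $f$ to a sum of squares of polynomials on $\R^n$. For even $e>\deg f$, the form $x_0^ef(x/x_0)$ vanishes at infinity, and so is a defining form for $\Y$.
\end{proof}

\subsection{$p$-adic fields}
Let $F$ be $p$-adic. We use $l$-sheaves as in \cite[\S\S1--2]{BZ}. We write $\Sc(X,\cF)$ for the compactly supported sections of $\cF$, and denote coinvariants by a subscript. We also use Rosenlicht's theorem \cite{Ros}: a non-empty $F$-variety with an action of $\bfS$ has a non-empty invariant open subvariety that admits an $F$-morphism whose fibres are the $\bfS$-orbits.

\begin{prop}\label{prop:padic}
Let a quasi-elementary $F$-group $\bfS$ act on an $F$-variety $\X$, and let $\cF$ be an $S$-equivariant $l$-sheaf on $X$ with finite-dimensional stalks. If $\Sc(O,\cF)_S\ne0$ for some $S$-orbit $O$, then $\Sc(X,\cF)_S\ne0$.
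\end{prop}

\begin{proof}
Since $L/A$ is compact, $L$ has a compact open normal subgroup $L^0$ with $L/L^0\cong\mathbb Z^k$. The group $S^0=L^0U$ is an increasing union of compact open subgroups, so taking $S^0$-coinvariants is exact. Write $R=\C[S/S^0]=\C[t_1^{\pm1},\dots,t_k^{\pm1}]$ and $\mathfrak m=(t_1-1,\dots,t_k-1)$.

For an invariant locally closed $T\subset X$, put $M(T)=\Sc(T,\cF)_{S^0}$. Let $C(T)$ be the Koszul complex of the $t_i-1$ on $M(T)$. Its homology in degree zero is $\Sc(T,\cF)_S$. Splitting $T$ into an invariant open set and its complement gives a short exact sequence of these complexes.

Choose $O$ of minimal dimension with $\Sc(O,\cF)_S\ne0$. Let $\Y$ be the $\bfS$-orbit containing it, $\bfZ$ the closure of $\Y$ in $\X$, and $\mathbf B=\bfZ\setminus\Y$. We claim that $C(B)$ is acyclic.

First let $O'\subset B$ be an $S$-orbit. It is a disjoint union of translates of an open $S^0$-orbit. By Frobenius reciprocity, the $S^0$-coinvariants of the sections over that open orbit are finite-dimensional. So $M(O')$ is finitely generated over $R$. By minimality $M(O')=\mathfrak mM(O')$, and by Nakayama's lemma some element of $1+\mathfrak m$ kills $M(O')$. Since $\mathfrak m$ kills Koszul homology, $C(O')$ is acyclic.

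By Rosenlicht's theorem and Noetherian induction, it remains to treat an invariant subvariety $\mathbf T\subset\mathbf B$ with an $F$-morphism $\pi:\mathbf T\to\mathbf T'$ whose fibres are the orbits. Then $C(T)$ is the complex of compactly supported sections of a complex of $l$-sheaves on $T'$, whose stalk at $t$ is $C(\pi^{-1}(t))$. The $F$-points of a fibre form a disjoint union of relatively open $S$-orbits. So all the stalks are acyclic, and hence so is $C(T)$. This proves the claim.

It follows that $\Sc(Z,\cF)_S\cong\Sc(Y,\cF)_S$. The right-hand side has $\Sc(O,\cF)_S\ne0$ as a direct summand, and the left-hand side is a quotient of $\Sc(X,\cF)_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} for $p$-adic $F$]
Equivariant distributions are linear functionals on coinvariants. So (i) is Proposition \ref{prop:padic} for the constant sheaf with stalk $V$. For (ii), apply the proposition to $\G/\bfH$ and the $l$-sheaf $\cF$ whose space of compactly supported sections is $\Sc(G,V)_H$. Its stalk at $gH$ is $\Sc(gH,V)_H$, which has dimension $\dim V$, and its stalks outside $G/H$ vanish. Finally, $\Sc(SgH/H,\cF)_S=\Sc(SgH,V)_{S\times H}$.
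\end{proof}

\end{document}
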